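\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\s{\mathbb S}
\newcommand\Mo{{M^\circ}}
\newcommand\dd{\mathrm d}
\newcommand\Id{\mathrm{Id}}
\newcommand\pinf{\partial_\infty}
\newcommand\Gk{\widetilde{\mathcal G}_k}

\title{Generalized Bott--Cattaneo--Rossi invariants\\ without parallelizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd $n\geq3$, Leturcq extended the Bott--Cattaneo--Rossi invariants $Z_k$ to long knots in parallelized asymptotic homology $\R^{n+2}$. He proved that they are independent of the propagating forms and of the parallelization, invariant under diffeomorphisms, rational, and zero for odd $k$. We give a short proof of this theorem, which needs no comparison of parallelizations and no propagating chains. It also shows that $4^k(2k)!\,Z_k$ is an integer.
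\end{abstract}

\section{Introduction}

The Bott--Cattaneo--Rossi (BCR) invariants are configuration space integrals for knots of codimension two. The first of them is due to Bott \cite{Bott}. Cattaneo and Rossi \cite{CR,Rossi} obtained an invariant $Z_k$ in each degree $k\geq2$ for long knots $\R^n\hookrightarrow\R^{n+2}$ with $n\geq3$ odd, and Watanabe \cite{Wat} related these invariants to the Alexander polynomial of ribbon knots.

In \cite{Let}, Leturcq replaced $\R^{n+2}$ by a parallelized punctured homology sphere $\Mo$, and the Gauss forms by general propagating forms. His main result \cite[Theorem 2.10]{Let} says that the resulting number depends on neither the forms nor the parallelization, is invariant under diffeomorphisms, is rational, and vanishes for odd $k$. His later computation of $Z_k$ in terms of Alexander polynomials \cite{Let2} rests on this result.

We reprove it here, in the slightly stronger form of Theorem \ref{main}. The argument is still an application of the Stokes formula. It is shorter for three reasons.

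First, the only property of a propagator that is needed along the diagonal is that it changes sign when the two points are exchanged. This condition does not mention a parallelization, and any two propagators that satisfy it can be joined by a path. Thus one Stokes argument gives independence of the forms and of the parallelization together. The comparison of parallelizations in \cite[Sections 6.1, 6.2 and 8]{Let} is no longer needed.

Second, the Gauss map at infinity extends to a map from the whole two-point configuration space of $\Mo$ to a sphere, provided that nothing is prescribed on the diagonal. Then $4^k(2k)!\,Z_k$ is a signed sum of degrees of maps. This replaces the propagating chains, the general position theorem and the dual forms of \cite[Section 4]{Let}.

Third, the study of the faces is reduced. A collapsing subgraph that contains the cycle is handled by a point reflection. A collapsing tree with at least three vertices is handled by a rescaling, or by inspecting one external vertex. A closed formula for the orientation gives all the signs of the principal faces. This replaces the six involutions, the five pairing lemmas and the sign table of \cite[Section 7]{Let}.

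Most of the individual devices are known. Propagators that are antisymmetric on the unit tangent bundle and do not come from a framing appear in Bott and Cattaneo \cite{BC}, as do their one-parameter families. Lescop \cite{Les} also considers propagating forms that are prescribed only at infinity. Rationality through degrees is due to D.~Thurston \cite{Thu} and Poirier \cite{Poi} for links in $\R^3$. The closest earlier treatments of the faces are \cite{Rossi,Wat,Let} and, for Gauss forms on Euclidean space, those of Sakai \cite{Sak} and Sakai and Watanabe \cite{SW}. In particular, Sakai already treats collapsing trees as a separate class. The reflection of a bivalent vertex is Kontsevich's \cite{Kon}, and discarding subgraphs with a cut vertex is a standard device (see \cite{Koy}). We take from \cite{Let} the weight count for infinite faces, the pairs of principal faces that cancel, and the reversal of the cycle for odd $k$, which goes back to \cite{Wat}. All these arguments are given in full below. We quote only the standard compactifications, on which the definition of $Z_k$ itself rests, and textbook topology.

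Section \ref{Sdef} contains the definitions and the theorem. Sections \ref{Sind} to \ref{Sdiff} derive its five assertions, using a vanishing lemma that is proved in Section \ref{Sfaces}.

\section{Definition of the BCR invariants}\label{Sdef}

\subsection{Asymptotic homology $\R^{n+2}$ and long knots}

Throughout, $n\geq3$ is odd and $k\geq2$. Let $M$ be a closed oriented smooth manifold of dimension $n+2$ with the integral homology of a sphere. A closed ball around a point $\infty\in M$ is identified, preserving orientations, with $\{\|x\|\geq1\}\cup\{\infty\}\subset\R^{n+2}\cup\{\infty\}$. Write $B_\infty^\circ$ for this ball minus $\infty$. The acyclic manifold $\Mo=M\setminus\{\infty\}$ is an \emph{asymptotic homology $\R^{n+2}$}.

A \emph{long knot} is a smooth embedding $\psi\colon\R^n\to\Mo$ that equals $x\mapsto(0,0,x)$ for $\|x\|\geq1$ and sends the unit ball into the closure of $\Mo\setminus B_\infty^\circ$. An \emph{isotopy} is a smooth path of long knots. A \emph{parallelization} is a trivialization $\tau$ of $T\Mo$ that is the canonical one over $B_\infty^\circ$.

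\subsection{BCR diagrams}

We use the description of the diagrams of \cite[Section 2.2]{Let} as cycles with legs.

\begin{df}
Take an oriented cycle with at least two edges, and give each edge a type, \emph{internal} or \emph{external}. At each vertex where two edges of the same type meet, attach a \emph{leg}: an external edge that points to this vertex from a new univalent vertex. The result is a \emph{BCR diagram} $\Gamma$. A vertex is \emph{external} if it lies between two external edges of the cycle, and \emph{internal} otherwise.
\end{df}

Let $V$ and $E$ be the sets of vertices and edges. Each vertex is the tail of exactly one edge, so $|V|=|E|$. The bivalent vertices are those where the type changes, so their number is even, say $2r$. If $r\geq1$, they cut the cycle into $r$ \emph{internal arcs} and $r$ \emph{external arcs}. If $r=0$, there are no arcs. The \emph{degree} of $\Gamma$ is $|V|/2$. A diagram of degree $k$ has $k-r$ legs, and its cycle has $k+r$ edges. A \emph{numbering} is a bijection $\sigma\colon E\to\{1,\dots,2k\}$. Let $\Gk$ be the set of isomorphism classes of numbered diagrams $(\Gamma,\sigma)$ of degree $k$.

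Set $\dim v=n$ and $n(e)=n-1$ for internal vertices and edges, and $\dim v=n+2$ and $n(e)=n+1$ for external ones. Give \emph{weights} $n-1$ and $0$ to the tail half and the head half of an internal edge, and weights $n$ and $1$ to those of an external edge. Inspecting each kind of vertex shows that
\begin{equation}\label{weights}
\text{the weights add up to $n(e)$ on each edge $e$, and to $\dim v$ at each vertex $v$.}
\end{equation}
In particular, $\sum_e n(e)=\sum_v\dim v$.

\subsection{Two-point configuration spaces}

Let $X$ be $\R^n$ or $\Mo$, and let $m$ be its dimension, which is odd. The compact manifold with corners $C_2(X)$ is obtained from $(X\cup\{\infty\})^2$ by the real oriented blow-up of $(\infty,\infty)$, and then of the closures of $\{\infty\}\times X$, $X\times\{\infty\}$ and the diagonal $\Delta$ of $X^2$. Its boundary is the union of two parts with a common boundary:
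\begin{itemize}
\item the union $\pinf$ of the faces where at least one point is at infinity;
\item the closed face $U$ over the diagonal, which is the unit tangent bundle of $X$, extended over the sphere at infinity of $X$.
\end{itemize}
The exchange of the two points extends to an involution $T$ of $C_2(X)$. It preserves $\pinf$ and is the antipodal map on each fibre of $U$.

The Gauss map $(x,y)\mapsto(y-x)/\|y-x\|$ extends smoothly to $C_2(\R^m)$. Choose a smooth map $\pi\colon X\to\R^m$ that is the identity near infinity. The direction of $\pi(y)-\pi(x)$ is then a smooth map from a neighbourhood of $\pinf$ in $C_2(X)$ to $\s^{m-1}$. Its restriction
\[G\colon\pinf\to\s^{m-1}\]
does not depend on $\pi$, and $G\circ T=-G$. A parallelization $\tau$ identifies each fibre of $U$ with $\s^{m-1}$, and so extends $G$ to a map $G_\tau\colon\partial C_2(X)\to\s^{m-1}$ with $G_\tau\circ T=-G_\tau$.

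\subsection{Configuration spaces}

Let $C^0_\Gamma(\psi)$ be the manifold of injections $V\to\Mo$ that send the internal vertices to the knot. Its dimension is $\sum_v\dim v$. For an edge $e=(v,w)$, the positions of $v$ and $w$ define a map $p_e$ to $C_2(\Mo)$ if $e$ is external, and to $C_2(\R^n)$, through $\psi^{-1}$, if $e$ is internal. For $S\subset V$, let $\Gamma_S$ be the subgraph formed by $S$ and all the edges with both ends in $S$.

We use the standard compactification; see \cite[Appendix]{BT}, \cite{Sinha} and \cite[Section 2.4]{Rossi}. Below, the direction of an internal edge is read in $\R^n$ through $\psi$.

\begin{theo}[Bott--Taubes, Rossi, Sinha]\label{compact}
The manifold $C^0_\Gamma(\psi)$ is the interior of a compact manifold with corners $C_\Gamma(\psi)$, to which the maps $p_e$ extend smoothly. Its open faces of codimension one are the following.
\begin{itemize}
\item Each non-empty $A\subset V$ gives an \emph{infinite face}, where the vertices of $A$ go to infinity. It is the product of the open configuration space of $V\setminus A$ with the manifold $Q_A$ of injections $u\colon A\to\R^{n+2}\setminus\{0\}$ that send internal vertices to $\{0\}^2\times\R^n$, up to positive scalars. Set $u=0$ outside $A$. If $e=(v,w)$ has an end in $A$, then $p_e$ maps this face to $\pinf$, and $G\circ p_e$ is the direction of $u(w)-u(v)$.

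\item Each $S\subset V$ with $|S|\geq2$ gives a \emph{finite face}, where the vertices of $S$ collide at a point $p$. It fibres over the open configuration space $C^0_{\Gamma/S}$, in which $S$ is replaced by one vertex, internal if and only if $S$ contains an internal vertex. Let $L\subset T_p\Mo$ be the tangent space of the knot in that case, and $L=T_p\Mo$ otherwise. Let
\[W=\{u\colon S\to T_p\Mo\mid u(v)\in L\text{ for internal }v\}\,/\,\{\text{constant maps to }L\}.\]
The fibre is the set of injective elements of the sphere $(W\setminus\{0\})/\R_{>0}$. If $e=(v,w)$ is an edge of $\Gamma_S$, then $p_e$ is the point of $U$ given by the direction of $u(w)-u(v)$ at $p$. The other maps $p_e$ factor through $C^0_{\Gamma/S}$.
\end{itemize}
\end{theo}

A finite face is \emph{principal} if $\Gamma_S$ is a single edge with its two ends. We call all the other finite faces \emph{hidden}, including the one with $S=V$.

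We now recall the orientation of \cite[Section 2.4]{Let}. Let $[v]$ be a local orientation form for the position of the vertex $v$, in $\R^n$ or in $\Mo$. It has odd degree. Each internal vertex $v$ meets exactly one external half-edge, to which we assign $[v]$. For an external vertex, write $[v]=\dd X_v^1\wedge\dots\wedge\dd X_v^{n+2}$. Assign $\dd X_v^1$ to the head of its leg, $\dd X_v^2$ to the other head at $v$, and $\dd X_v^3\wedge\dots\wedge\dd X_v^{n+2}$ to the tail at $v$. Let $\Omega_{e_-}$ and $\Omega_{e_+}$ be the forms assigned to the tail and the head of $e$. If $\Gamma$ has $t$ internal trivalent vertices and $N$ external edges, then $C_\Gamma(\psi)$ is oriented by
\[\Omega(\Gamma)=(-1)^{t+N}\bigwedge_{e\text{ external}}\Omega_{e_-}\wedge\Omega_{e_+}.\]

For a leg or an arc $a$ that goes from $v$ to $w$, set $[a]=[v]\wedge[w]$. These forms have even degree. Let $\Lambda$ be the product of the $[a]$ over all legs.

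\begin{lm}\label{orient}
We have
\begin{align}
\Omega(\Gamma)&=(-1)^{r}\,\Lambda\wedge\bigwedge_{\text{external arcs }a}[a]&&\text{if the cycle has an internal edge,}\label{or1}\\
\Omega(\Gamma)&=(-1)^{r+1}\,\Lambda\wedge\bigwedge_{\text{internal arcs }a}[a]&&\text{if the cycle has an external edge.}\label{or2}
\end{align}
\end{lm}

\begin{proof}
If there are $x$ external vertices, then there are $t+x$ legs and $x+r$ external edges in the cycle. Hence $(-1)^{t+N}=(-1)^r$.

Multiply the factors of the edges of an external arc $a$ in their order. Each external vertex $v$ of $a$ contributes the even form $\dd X_v^2\wedge\dots\wedge\dd X_v^{n+2}$. Moving this form behind the factor of the leg $l$ at $v$ turns that factor into $[l]$, and what remains of the arc is $[a]$. A leg $l$ at an internal vertex contributes $[l]$ directly. This proves \eqref{or1}.

If $r\geq1$, a cyclic shift of the $2r$ odd factors turns the product over the external arcs into minus the product over the internal arcs, which gives \eqref{or2}. If the whole cycle is external, first move the last factor of the product along the cycle to the front. This costs a sign, and the computation above then gives $\Omega(\Gamma)=-\Lambda$.
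\end{proof}

\subsection{Propagators}

The restriction of a form to a face always means its pull-back.

\begin{df}\label{prop}
A \emph{propagator} of $X$ is a closed $(m-1)$-form $\gamma$ on $C_2(X)$ such that:
\begin{enumerate}
\item[(P1)] on $\pinf$, we have $\gamma=G^*\omega$ for some $(m-1)$-form $\omega$ of integral one on $\s^{m-1}$;
\item[(P2)] on $\partial C_2(X)$, we have $T^*\gamma=-\gamma$.
\end{enumerate}
A \emph{family of propagators} $F=(\alpha_i,\beta_i)_{1\leq i\leq2k}$ consists of propagators $\alpha_i$ of $\R^n$ and $\beta_i$ of $\Mo$.
\end{df}

The forms of \cite{Let} satisfy a condition that depends on a parallelization $\tau$ of $X$, the canonical one if $X=\R^n$. They are the closed forms that equal $G_\tau^*\omega$ on all of $\partial C_2(X)$, where $\omega$ is a top-degree form of integral one with $(-\Id)^*\omega=-\omega$. We call them \emph{propagating forms of $(X,\tau)$}.

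\subsection{The theorem}

Given $F$ and $(\Gamma,\sigma)\in\Gk$, let $\omega_e$ be $p_e^*\alpha_{\sigma(e)}$ if $e$ is internal, and $p_e^*\beta_{\sigma(e)}$ if $e$ is external. These forms have even degrees $n(e)$, and their product has top degree by \eqref{weights}. Set
\[I^F(\Gamma,\sigma,\psi)=\int_{C_\Gamma(\psi)}\bigwedge_{e\in E}\omega_e,\qquad Z_k^F(\psi)=\frac1{(2k)!}\sum_{(\Gamma,\sigma)\in\Gk}I^F(\Gamma,\sigma,\psi).\]

\begin{theo}\label{main}
Let $\psi$ be a long knot in an asymptotic homology $\R^{n+2}$, denoted by $\Mo$.
\begin{enumerate}
\item Families of propagators exist, and $Z_k(\psi)=Z_k^F(\psi)$ is the same for all of them.
\item For every parallelization $\tau$, families of propagating forms of $(\Mo,\tau)$ exist, and each of them gives the value $Z_k(\psi)$. This value therefore depends on neither the propagating forms nor $\tau$.
\item If $\varphi$ is a diffeomorphism of $\Mo$ that fixes $B_\infty^\circ$ pointwise, then $Z_k(\varphi\circ\psi)=Z_k(\psi)$. Isotopic long knots have the same $Z_k$.
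\item The number $4^k(2k)!\,Z_k(\psi)$ is an integer.
\item If $k$ is odd, then $Z_k(\psi)=0$.
\end{enumerate}
\end{theo}

\section{Independence of the propagators}\label{Sind}

\subsection{A global Gauss map}

\begin{lm}\label{cohom}
With any coefficients, $H^*(C_2(X),\pinf)=0$, and $H^q(C_2(X),\partial C_2(X))=0$ for $q\in\{m-1,m\}$.
\end{lm}

\begin{proof}
Removing $\pinf$ does not change the homotopy type of the pair $(C_2(X),U)$, and leaves the blow-up of $X^2$ along $\Delta$. This blow-up is diffeomorphic to the complement of an open tubular neighbourhood of $\Delta$. Since $X$ is acyclic, excision gives
\[H_*(C_2(X),U)=H_*(X^2,\Delta)=0.\]
Lefschetz duality for the decomposition $\partial C_2(X)=\pinf\cup U$ \cite[Theorem 3.43]{Hat} and universal coefficients give the first claim. They also give $H^q(C_2(X),\partial C_2(X))=H_{2m-q}(C_2(X))=H_{2m-q}(U)$. Now $U$ is an oriented sphere bundle over an acyclic base, so it has the homology of $\s^{m-1}$.
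\end{proof}

\begin{cor}\label{gauss}
The map $G$ extends to a smooth map $g\colon C_2(X)\to\s^{m-1}$. For every top-degree form $\omega$ of integral one on $\s^{m-1}$, the form
\begin{equation}\label{special}
\gamma=\tfrac12\,(g^*\omega-T^*g^*\omega)
\end{equation}
is a propagator, and $T^*\gamma=-\gamma$ on all of $C_2(X)$.
\end{cor}

\begin{proof}
The sphere $\s^{m-1}$ is simply connected, so the obstructions to a continuous extension lie in the groups $H^{q+1}(C_2(X),\pinf;\pi_q(\s^{m-1}))$ \cite[Corollary 4.73]{Hat}. These groups vanish. Since $G$ extends smoothly near $\pinf$, the extension can be taken smooth. On $\pinf$, the form $\gamma$ is the pull-back by $G$ of $\frac12(\omega-(-\Id)^*\omega)$. This form has integral one, because $-\Id$ reverses the orientation of $\s^{m-1}$.
\end{proof}

\subsection{Paths of propagators}

\begin{lm}\label{path}
For any two propagators $\gamma_0$ and $\gamma_1$ of $X$, there is a closed $(m-1)$-form $\tilde\gamma$ on $[0,1]\times C_2(X)$, equal to $\gamma_0$ and $\gamma_1$ at the two ends, such that:
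\begin{enumerate}
\item[(a)] on $[0,1]\times\pinf$, it is the pull-back by $\Id\times G$ of a form on $[0,1]\times\s^{m-1}$;
\item[(b)] on $[0,1]\times\partial C_2(X)$, it changes sign under $T$;
\item[(c)] its integral over each fibre of the sphere bundle $[0,1]\times U$ is one.
\end{enumerate}
\end{lm}

\begin{proof}
For any form $\theta$ on $C_2(X)$, write $\theta^\pm=\frac12(\theta\pm T^*\theta)$. Set $\zeta=\gamma_1-\gamma_0$. We apply Lemma \ref{cohom} twice, through the relative de Rham theorem.

By (P2), the closed form $\zeta^+$ vanishes on the boundary. Hence $\zeta^+=\dd\rho$, where $\rho$ vanishes on the boundary. By (P1), we have $\zeta=G^*\dd\eta$ on $\pinf$, for some form $\eta$ on the sphere. Hence $\zeta-\dd g^*\eta=\dd\rho'$, where $\rho'$ vanishes on $\pinf$. The form
\[\xi=\rho+(g^*\eta+\rho')^-\]
satisfies $\dd\xi=\zeta^++\zeta^-=\zeta$. It is a pull-back by $G$ on $\pinf$, and it changes sign under $T$ on the boundary. So $\tilde\gamma=\gamma_0+\dd(t\xi)$, where $t\in[0,1]$, satisfies (a) and (b).

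Since $\tilde\gamma$ is closed, it has the same integral over all fibres of $[0,1]\times U$. At $t=0$, a fibre at infinity is identified with $\s^{m-1}$ by $G$, and the integral is one by (P1).
\end{proof}

\subsection{Boundary integrals and the vanishing lemma}\label{bdry}

Let $F_0$ and $F_1$ be two families of propagators. Join their members by forms $\tilde\alpha_i$ and $\tilde\beta_i$ as in Lemma \ref{path}. Pull these back by $\Id\times p_e$ to get closed forms $\tilde\omega_e$ on $[0,1]\times C_\Gamma(\psi)$, and set $\tilde\omega(\Gamma,\sigma)=\bigwedge_e\tilde\omega_e$. The Stokes formula gives
\begin{equation}\label{stokes}
I^{F_1}(\Gamma,\sigma,\psi)-I^{F_0}(\Gamma,\sigma,\psi)=\sum_\Phi\delta(\Gamma,\sigma,\Phi),\qquad \delta(\Gamma,\sigma,\Phi)=\int_{[0,1]\times\Phi}\tilde\omega(\Gamma,\sigma),
\end{equation}
where $\Phi$ runs over the faces of Theorem \ref{compact}.

\begin{lm}\label{vanish}
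The face integrals have the following properties.
\begin{enumerate}
\item If $\Phi$ is infinite, then $\delta(\Gamma,\sigma,\Phi)=0$.
\item If $\Phi$ is hidden, then $\sum_\sigma\delta(\Gamma,\sigma,\Phi)=0$, the sum being over all numberings of $\Gamma$.
\item The set of triples $(\Gamma,\sigma,\Phi)$ with $(\Gamma,\sigma)\in\Gk$ and $\Phi$ principal has an involution that changes the sign of $\delta$.
\end{enumerate}
\end{lm}

The proof occupies Section \ref{Sfaces}. Each element of $\Gk$ with underlying diagram $\Gamma$ comes from exactly $|\mathrm{Aut}(\Gamma)|$ numberings of $\Gamma$. The second point of the lemma therefore shows that the hidden faces contribute zero to the sum of \eqref{stokes} over $\Gk$. The other two points do the same for the remaining faces. Hence $Z_k^{F_1}(\psi)=Z_k^{F_0}(\psi)$. With Corollary \ref{gauss}, this proves the first assertion of Theorem \ref{main}.

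\section{Rationality of $Z_k$}

Fix a map $g$ as in Corollary \ref{gauss} for each of $\R^n$ and $\Mo$. For a subset $D\subset E$, let
\[P_{\Gamma,D}\colon C_\Gamma(\psi)\to\prod_{e\in E}\s^{n(e)}\]
have components $g\circ T\circ p_e$ for $e\in D$, and $g\circ p_e$ for $e\notin D$. The source and the target have the same dimension, so $P_{\Gamma,D}(\partial C_\Gamma(\psi))$ is a compact set of measure zero.

Choose open discs $O_i^{n-1}\subset\s^{n-1}$ and $O_i^{n+1}\subset\s^{n+1}$, for $1\leq i\leq2k$, so that the product
\[O_{\Gamma,\sigma}=\prod_{e\in E}O_{\sigma(e)}^{n(e)}\]
misses $P_{\Gamma,D}(\partial C_\Gamma(\psi))$ for every $(\Gamma,\sigma,D)$. Small discs with generic centres will do, since there are finitely many triples and each $\sigma$ is injective. On each disc, take a compactly supported top-degree form of integral one. Let $F$ be the family that \eqref{special} associates with these forms.

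Over the connected open set $O_{\Gamma,\sigma}$, the map $P_{\Gamma,D}$ is a proper map between oriented manifolds without boundary. It thus has an integer degree $\deg_\sigma P_{\Gamma,D}$. Expanding the product of the $2k$ forms \eqref{special} gives
\[2^{2k}\,I^F(\Gamma,\sigma,\psi)=\sum_{D\subset E}(-1)^{|D|}\deg_\sigma P_{\Gamma,D}\in\Z.\]
This proves the fourth assertion of Theorem \ref{main}.

\section{Vanishing of $Z_k$ in odd degree}

Take a family $F$ of propagators of the form \eqref{special}, so that they all change sign under $T$. Reversing the cycle defines an involution $(\Gamma,\sigma)\mapsto(\overline\Gamma,\sigma)$ of $\Gk$, and the two diagrams have the same configuration space. The integrand is multiplied by $(-1)^{k+r}$, since $k+r$ edges are reversed. By Lemma \ref{orient}, the orientation is multiplied by $(-1)^r$, since the legs are unchanged and each $[a]$ associated with an arc changes sign. Hence
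\[I^F(\overline\Gamma,\sigma,\psi)=(-1)^kI^F(\Gamma,\sigma,\psi),\]
and the fifth assertion of Theorem \ref{main} follows.

\section{Parallelizations and ambient diffeomorphisms}\label{Sdiff}

A propagating form of $(X,\tau)$ satisfies (P1) and (P2), because $G_\tau$ extends $G$ and $G_\tau\circ T=-G_\tau$. Such forms exist: since $H^m(C_2(X),\partial C_2(X))=0$, the closed form $G_\tau^*\omega$ on the boundary extends to a closed form on $C_2(X)$. The second assertion of Theorem \ref{main} is thus a special case of the first.

Let $\varphi$ be a diffeomorphism of $\Mo$ that is the identity outside a compact set, and suppose that $\varphi\circ\psi$ is a long knot. Then $\varphi\times\varphi$ lifts to a diffeomorphism $\hat\varphi$ of $C_2(\Mo)$ that commutes with $T$ and satisfies $G\circ\hat\varphi=G$ on $\pinf$. So if $F=(\alpha_i,\beta_i)$ is a family of propagators, then so is $F'=(\alpha_i,\hat\varphi^*\beta_i)$. Composition with $\varphi$ is an orientation-preserving diffeomorphism $C_\Gamma^0(\psi)\to C^0_\Gamma(\varphi\circ\psi)$, and this change of variables gives
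\[Z_k^F(\varphi\circ\psi)=Z_k^{F'}(\psi).\]
Any diffeomorphism that fixes $B_\infty^\circ$ pointwise is such a $\varphi$. By the isotopy extension theorem, any two isotopic long knots are also related by such a $\varphi$. This proves the third assertion.

\section{Proof of Lemma \ref{vanish}}\label{Sfaces}

We keep the notation of Theorem \ref{compact} and Section \ref{bdry}. The form $\tilde\omega(\Gamma,\sigma)$ has top degree on $[0,1]\times\Phi$. It therefore vanishes at any point where some non-zero tangent vector lies in the kernel of every $\tilde\omega_e$.

\subsection{Infinite faces}

Let $E_A$ be the set of edges with an end in $A$. By Lemma \ref{path}(a), the form $\bigwedge_{e\in E_A}\tilde\omega_e$ is pulled back from $[0,1]\times Q_A$.

Suppose that $A\neq V$. By \eqref{weights}, the dimension $\sum_{v\in A}\dim v$ of $[0,1]\times Q_A$ is the total weight of the half-edges at $A$, and the degree of the form is the total weight of $E_A$. The degree exceeds the dimension, because some edge of $E_A$ has positive weight at an end outside $A$. Indeed, if $A$ meets the cycle, follow the arrows from a vertex outside $A$ until an edge enters $A$; its tail has weight at least $n-1$. Otherwise $A$ consists of univalent vertices, and the heads of their legs have weight one. So the form vanishes.

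If $A=V$, translating $u$ along $\{0\}^2\times\R^n$ gives a non-zero tangent vector to $Q_A$ that preserves the directions of all edges. The form vanishes again.

\subsection{Hidden faces}

The forms of the edges outside $\Gamma_S$ come from $[0,1]\times C^0_{\Gamma/S}$. All the motions and symmetries below fix this base, so only the edges of $\Gamma_S$ matter. The \emph{vector} of such an edge $(v,w)$ is $u(w)-u(v)$.

The non-injective elements of $W$ form a finite union of subspaces of codimension at least $n$, which do not affect the integrals. We may thus change variables by a linear automorphism of $W$. It acts on the orientation of the face by the sign of its determinant.

There are three cases, since a connected subgraph of $\Gamma$ either contains the cycle or is a tree.

\paragraph{Case 1: $\Gamma_S$ is disconnected.}
Translating one component along $L$ changes no edge vector. These translations form a subspace of $W$ of dimension at least $n>1$, so one of them gives a non-zero tangent vector to the sphere of $W$. The form vanishes.

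\paragraph{Case 2: $\Gamma_S$ contains the cycle.}
Then $\Gamma_S$ has $|S|$ edges. By Lemma \ref{path}(b), the map $u\mapsto-u$ multiplies the form by $(-1)^{|S|}$. It multiplies the orientation by $(-1)^{\dim W}=(-1)^{|S|-1}$, since $\dim L$ and every $\dim v$ are odd. Hence $\delta(\Gamma,\sigma,\Phi)=0$.

\paragraph{Case 3: $\Gamma_S$ is a tree with at least three vertices.}
Suppose first that the tree has an internal vertex $w$ that is not a leaf. Rescale one component of $\Gamma_S\setminus\{w\}$ about $u(w)$. If instead the tree has an external leaf, rescale this leaf about its neighbour. In both situations, the internal vertices stay in $L$ and the directions of all edges are preserved. The motion fixes two distinct points and moves a third one, so it gives a non-zero tangent vector to the sphere of $W$. The form vanishes.

Suppose now that the leaves of the tree are exactly its internal vertices. Then $S$ contains an external vertex. Since $S$ does not contain the cycle, we can choose an external $x\in S$ whose predecessor on the cycle is not an external vertex of $S$. As $x$ is not a leaf, one of the following holds.
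\begin{itemize}
\item Both edges that enter $x$ are in $\Gamma_S$. Their tails $y$ and $y'$ are internal, so they are leaves. Exchange $u(y)$ and $u(y')$. This map has determinant $(-1)^n=-1$.
\item The edges of $\Gamma_S$ at $x$ are exactly $(y,x)$ and $(x,y')$, for some $y$ and $y'$. Replace $u(x)$ by $u(y)+u(y')-u(x)$. This map has determinant $(-1)^{n+2}=-1$.
\end{itemize}
Either way, we obtain an orientation-reversing involution that exchanges the vectors of two external edges and fixes all other edge vectors. It exchanges $\tilde\omega(\Gamma,\sigma)$ and $\tilde\omega(\Gamma,\sigma\circ\rho)$, where $\rho$ transposes these two edges. Therefore $\sum_\sigma\delta(\Gamma,\sigma,\Phi)=0$.

\subsection{Principal faces}

Let $\Gamma_S$ be the edge $e=(v,w)$. Thus $e$ is a leg, or an edge of a cycle of length at least three. The face is a bundle over $C^0_{\Gamma/S}$, whose fibre is the sphere of directions of $z=u(w)-u(v)$. The vector $z$ ranges over the tangent space of the knot if $v$ and $w$ are both internal, and over $T_p\Mo$ otherwise.

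\paragraph{The face integral.}
Write $\Omega(\Gamma)=[v]\wedge[w]\wedge\Omega'$, where $\Omega'$ is an orientation form for the other vertices. Near the face, work in a chart in which the knot is linear, and use as coordinates the difference $z$ and the position $p$ of $v$. Then $[v]\wedge[w]=[p]\wedge[z]$. If $v$ is external and $w$ is internal, let $p$ be the position of $w$ instead. The same identity holds, because then $[v]\wedge[w]=(-1)^{n+2}[z]\wedge[p]=[p]\wedge[z]$.

The outward normal is the direction of decreasing $\|z\|$, and the sphere of directions has even dimension. So the face is oriented by the standard orientation of this sphere and the orientation $[p]\wedge\Omega'$ of the base. With the base oriented in this way,
\begin{equation}\label{princ}
\delta(\Gamma,\sigma,\Phi)=\int_{[0,1]\times C^0_{\Gamma/S}}\kappa\wedge\bigwedge_{e'\neq e}\tilde\omega_{e'},
\end{equation}
where $\kappa$ is the integral of $\tilde\omega_e$ along the fibre. By Lemma \ref{path}(c), we have $\kappa=1$, unless $e$ is external with two internal ends. In that case, $\kappa$ is the integral of $\tilde\beta_{\sigma(e)}$ over the unit tangent sphere of the knot.

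\paragraph{The involution.}
Let $f$ and $h$ be the edges of the cycle that enter and leave $S$. Exactly one of the following moves applies. It defines a numbered diagram $(\Gamma^*,\sigma)$ with a principal edge, still denoted by $e=(v,w)$. All edges keep their numbers.
\begin{enumerate}
\item \emph{The edges $f$ and $h$ have the same type, and $e$ is either a leg or an edge of the cycle of the opposite type.} Exchange these two possibilities.
\item \emph{The edges $f$ and $h$ have different types.} Then $e$ is in the cycle, and exactly one of its ends carries a leg. Change the type of $e$, and move the leg to the other end.
\item \emph{The edges $f$, $e$ and $h$ are in the cycle and have the same type.} Exchange the legs at $v$ and $w$.
\end{enumerate}
Each move is an involution and preserves the degree. It does not change the numbered graph obtained by contracting $e$, nor the type of the merged vertex. It does not change $\kappa$ either: the case of an external $e$ with two internal ends arises only in the first move with $f$ and $h$ internal, and then it arises for both $\Gamma$ and $\Gamma^*$. So $\Gamma$ and $\Gamma^*$ give the same integrand in \eqref{princ}, and it remains to see that $\Omega'$ changes sign.

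In the first move, use \eqref{or1} if $f$ and $h$ are internal, and \eqref{or2} if they are external. The factor $[v]\wedge[w]$ occurs for one diagram as a leg and for the other as an arc, and all the other factors agree. Since $r$ changes by one, $\Omega'$ changes sign.

In the second and third moves, $r$ does not change. The formula of Lemma \ref{orient} for $\Gamma^*$ is the one for $\Gamma$ with the two odd factors $[v]$ and $[w]$ interchanged. Again $\Omega'$ changes sign.

This completes the proof of Lemma \ref{vanish}, and with it that of Theorem \ref{main}.\qed

\end{document}
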